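\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{maintheorem}{Theorem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\cO}{\mathcal O}
\newcommand{\inv}{^{-1}}
\renewcommand{\phi}{\varphi}

\title{Cohomology of mapping class groups and\\ non-abelian moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\Sigma$ be a surface of genus $g\geq4$ with at most one boundary
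component, and let $\Gamma$ be its mapping class group. Let $M$ be the moduli
space of flat $G$-connections on $\Sigma$, where $G$ is any compact connected
Lie group. We prove that $H^1(\Gamma,C^\infty(M))=0$. The same holds when the
boundary holonomy is confined to a conjugacy class. The singular points of $M$
are included throughout. The case $G=\mathrm U(1)$ is a theorem of Andersen and
Villemoes.
\end{abstract}

\section{Introduction}

The functions on a space of flat connections form a module over the mapping
class group. We begin by fixing the spaces in question. Let $\Sigma$ be a
compact oriented surface of genus $g$ with one boundary component, $\pi$ its
fundamental group, based on the boundary, and $\Gamma$ its mapping class group.
Let $G$ be a compact connected Lie group with commutator subgroup $G'$. Standard
generators identify $X=\Hom(\pi,G)$ with $G^{2g}$, and the boundary holonomy is
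\[
  \mu\colon X\to G',\qquad \mu(A_1,B_1,\dots,A_g,B_g)=\prod_{i=1}^g[A_i,B_i].
\]
Put $Y_c=\mu\inv(c)$. We consider the moduli spaces
\begin{equation}\label{eq:M}
  M=X/G \qquad\text{and}\qquad M=Y_c/Z_G(c).
\end{equation}
The second one parametrizes connections with boundary holonomy conjugate to $c$.
For $c=1$ it is the moduli space of the closed surface. These spaces are usually
singular. As in \cite{AV3}, smooth functions are defined through the
presentation: $C^\infty(Y_c)$ consists of the restrictions of smooth functions
on $X$, and $C^\infty(M)$ is the space of conjugation invariant elements of
$C^\infty(X)$ or $C^\infty(Y_c)$.

The cohomology in degree zero is governed by the ergodicity theorems of Goldman
\cite{Go2} and Pickrell and Xia \cite{PX}. In degree one, Andersen and Villemoes
\cite{AV3} proved that $H^1(\Gamma,L^2(M))$ and $H^1(\Gamma,C^\infty(M))$ vanish
for $G=\mathrm U(1)$ and $g\geq3$. The question behind their work, which comes
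from \cite{An1}, is whether $H^1(\Gamma,C^\infty(M))$ vanishes for non-abelian
$G$. We answer it for every $G$ when $g\geq4$ (Theorem~\ref{thm:main}).

\begin{maintheorem}
  Let $g\geq4$, let $G$ be a compact connected Lie group, and let $M$ be any of
  the spaces \eqref{eq:M}. Then $H^1(\Gamma,C^\infty(M))=0$. For $c=1$ this also
  holds for the mapping class group of the closed surface.
\end{maintheorem}

Conjugation invariance plays no role, and we prove the following stronger
statement (Theorems~\ref{thm:Y}, \ref{thm:X} and~\ref{thm:main}).

\begin{maintheorem}
  For $g\geq4$ and every $c\in G'$ we have
  $H^1(\Gamma,C^\infty(X))=H^1(\Gamma,C^\infty(Y_c))=0$.
\end{maintheorem}

The proof for $\mathrm U(1)$ uses a Fourier basis which $\Gamma$ permutes. We
construct instead the differential of the primitive of a cocycle, in three steps.
First we solve the coboundary equation for a single Dehn twist. This determines
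the derivative of the primitive along Goldman's twist flows \cite{Go1}. Next we
show that these derivatives satisfy all linear relations between the flows; the
obstruction is a $2$-cocycle on the compact group $G$. Finally we extend the
resulting $1$-form across the singularities and integrate it. The first step
adapts the vanishing theorem for Dehn twists in \cite[\S5]{AV3}, and its use of
commuting elements is familiar from Katok and Spatzier \cite{KS}. The second is
analogous to Ocneanu rigidity, which Godfard \cite{Gd} has applied to quantum
representations.

These theorems may be compared with the results for $\mathrm{SL}_2(\C)$. There the
first cohomology vanishes for regular functions \cite{AV2}, but not for the dual
module \cite{AV1}. They may also be compared with work on property (T), which
concerns unitary coefficients. Nowak \cite{No} has established it for certain
quotients of mapping class groups. The revised version of \cite{An2} asserts that
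it fails in genus at most four, and reports a preprint of Yang asserting that it
holds in higher genus. We have not seen that preprint and do not use it. Property
(T) would give a primitive in $L^2(M)$, without any smoothness.

Two cases are left open. We do not treat $L^2$ coefficients. We also do not reach
genus $3$, which \cite{AV3} covers for $\mathrm U(1)$: our second step needs three
handles with independent holonomy, and a fourth to satisfy the equation $\mu=c$.

The paper is arranged as follows. Section~\ref{sec:mot} gives an application to
star products, and Section~\ref{sec:coh} collects two facts on group cohomology.
Section~\ref{sec:tw} concerns Dehn twists and their flows.
Section~\ref{sec:rep} describes the fibres of $\mu$, and Section~\ref{sec:fun}
proves the extension and division theorems that we need for smooth functions. The
main theorems are proved in Section~\ref{sec:comp}.

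\section{Motivation}\label{sec:mot}

Let $G=\mathrm{SU}(n)$ and let $c$ generate its centre. Then $M=Y_c/G$ is a
compact symplectic manifold. Andersen \cite{An1} studied $\Gamma$-invariant star
products on $M$. By \cite[Proposition~6]{An1}, see also \cite[\S2]{AV3}, an
equivalence between two such products can be made invariant provided that
$H^1(\Gamma,C^\infty(M))=0$. Theorem~\ref{thm:main} supplies this hypothesis.

\begin{corollary}
  For $g\geq4$, any two equivalent $\Gamma$-invariant star products on this
  manifold are related by a $\Gamma$-invariant equivalence.
\end{corollary}

\section{Group cohomology}\label{sec:coh}

A cocycle on a group $\Lambda$ with values in a module $V$ is a map with
$u(\phi\phi')=u(\phi)+\phi u(\phi')$. It is a coboundary if $u(\phi)=(1-\phi)f$
for some $f\in V$, which we call a \emph{primitive}. If $H^1(\Lambda,V)=0$, the
same holds for every direct summand of $V$, and for every quotient of $\Lambda$
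through which the action factors. The following is a simple variant of the
theorem on Dehn twists in \cite[\S5]{AV3}.

\begin{lemma}\label{lem:central}
  Let a perfect group $\Lambda$ act unitarily on a Hilbert space, and let
  $\tau\in\Lambda$ be a central element which acts trivially. Then $u(\tau)=0$
  for every cocycle $u$.
\end{lemma}
\begin{proof}
  The equation $u(\phi\tau)=u(\tau\phi)$ shows that $u(\tau)$ is invariant. Hence
  $\phi\mapsto\langle u(\phi),u(\tau)\rangle$ is a homomorphism, and so vanishes.
  Take $\phi=\tau$.
\end{proof}

We also use that the measurable cohomology of a compact group with vector
coefficients vanishes.

\begin{theorem}[\cite{Mo}, {\cite[Theorem~A]{AM}}]\label{thm:moore}
  Let $V$ be a finite dimensional representation of $G$, and let
  $e\colon G^2\to V$ be measurable. Suppose that, almost everywhere,
  \begin{equation}\label{eq:2coc}
    e(x,y)+e(xy,z)=e(x,yz)+x\,e(y,z).
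  \end{equation}
  Then $e(x,y)=b(x)+x\,b(y)-b(xy)$ almost everywhere, for some measurable
  $b\colon G\to V$.
\end{theorem}

\section{Twists and relations}\label{sec:tw}

Until the proof of Theorem~\ref{thm:main} we assume that $G=Z\times G'$, where $Z$
is a torus and $G'$ is simply connected. Centralizers of elements of $G$ are then
connected. We fix a maximal torus $T$ and an invariant inner product on
$\fg=\fz\oplus\fg'$. An element is \emph{regular} if its centralizer is a torus.

We view $\Sigma$ as a boundary sum of $g$ handles with generators $a_i,b_i$. Then
$\Gamma$ is the group of automorphisms of $\pi$ fixing $\prod[a_i,b_i]$. It acts
on functions by $(\phi f)(\rho)=f(\rho\phi)$, and on forms by the same pull-back.
For an interval $I\subset[1,g]$, let $\Sigma_I$ be the sum of the handles in $I$
and $\Gamma_I$ its mapping class group. The groups $\Gamma_{[i,i+1]}$ generate
$\Gamma$, and mapping class groups of genus at least $3$ are perfect \cite{FM}.

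\subsection{Simple loops}

Thicken the base point to a boundary interval. A non-separating embedded loop $x$
is \emph{positive} if its initial point $x^-$ precedes its end point $x^+$. The
positive loops form one $\Gamma$-orbit, and we choose the order so that it
contains $a_i$ and $b_i\inv$. Let $x,y$ be disjoint positive loops with connected
complement. The pair $(x,y)$ is \emph{linked} if $x^-<y^-<x^+<y^+$, and
\emph{unlinked} if $x^-<x^+<y^-<y^+$. In both cases $xy$ is positive. By the
classification of surfaces, each type of pair forms one orbit. The pair
$(a_i,b_i\inv)$ is linked.

Fix a \emph{chain basis} $x_1,\dots,x_{2g}$ of $\pi$, that is, a system of
disjoint positive loops with
\[
  x_1^-<x_2^-<x_1^+<x_3^-<x_2^+<x_4^-<x_3^+<\dots<x_{2g}^+ .
\]
The type of each pair used below can be read off from this order. Up to
inversion, the Humphries generators of $\Gamma$ \cite{FM} are
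\[
  \sigma_i\colon\ x_{i-1}\mapsto x_{i-1}x_i,\ \ x_{i+1}\mapsto x_i\inv x_{i+1}
  \quad(1\leq i\leq 2g),\qquad
  \sigma_0\colon\ x_4\mapsto x_2\inv x_1x_2x_3x_4,
\]
where the other basis elements are fixed. For $i\geq1$, $\sigma_i$ is a twist
along $x_i$.

\begin{lemma}\label{lem:loops}
  Let $g\geq3$, and let $v$ be a map from the positive loops to a $\pi$-module
  $V$. Suppose that $e(x,y)=v(x)+xv(y)-v(xy)$ vanishes on linked pairs. Let $v^0$
  be the cocycle on $\pi$ which agrees with $v$ on the chain basis. Then:
  \begin{enumerate}
  \item[(a)] $e$ has the same value $\varepsilon$ on all unlinked pairs, and
    $\varepsilon$ is $\pi$-invariant;
  \item[(b)] $v(\sigma x_i)=v^0(\sigma x_i)$ for all
    $\sigma\in\langle\sigma_1,\dots,\sigma_{2g}\rangle$;
  \item[(c)] if $\varepsilon=0$, then $v=v^0$ on all positive loops.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The hypothesis is $\Gamma$-invariant, so each computation below also applies to
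  the basis $(\phi x_i)$, for any $\phi\in\Gamma$. The identity \eqref{eq:2coc}
  holds whenever its terms are defined. For the triples $(x_1,x_3,x_4)$ and
  $(x_1,x_2,x_2\inv x_3)$ it gives
  \[
    e(x_1,x_3x_4)=e(x_1,x_3)=e(x_1x_2,x_2\inv x_3).
  \]
  Thus $e(\phi x_1,\phi x_3)$ is unchanged when $\phi$ is replaced by
  $\phi\sigma_4$ or $\phi\sigma_2$. The other generators fix $x_1$ and $x_3$, so
  $e$ is constant on unlinked pairs. The triple $(x_1,x_3,x_5)$ gives
  $\varepsilon=x_1\varepsilon$, and (a) follows.

  Let $v^\phi$ be the cocycle agreeing with $v$ on the basis $(\phi x_i)$. The
  pairs $(x_{i-1},x_i)$ and $(x_i,x_i\inv x_{i+1})$ are linked, so
  $v^{\phi\sigma_i}=v^\phi$ for $i\geq1$. This proves (b). Linked pairs also give
  $v=v^0$ on $x_1x_2x_3x_4=x_2\cdot\sigma_0x_4$. The pair
  $(x_2,\sigma_0x_4)=\sigma_0(x_2,x_4)$ is unlinked. Hence
  $v^{\phi\sigma_0}=v^\phi$ if $\varepsilon=0$, which proves (c).
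\end{proof}

\subsection{Twist flows and homology}

For $\rho\in X$ we write $w\xi=\Ad(\rho(w))\xi$. Let $C_\rho$ be the space of
chains generated by symbols $[w,\xi]$, where $w\in\pi$ and $\xi\in\fg$. The symbols
are linear in $\xi$ and satisfy $[ww',\xi]=[w,\xi]+[w',w\inv\xi]$. This space is
dual to the space of cocycles $v\colon\pi\to\fg$, through $\langle v(w),\xi\rangle$.
The kernel $H_\rho$ of the boundary map $[w,\xi]\mapsto w\inv\xi-\xi$ is
$H_1(\Sigma;\fg_\rho)$. Poincar\'e duality gives equivariant identifications
\[
  H_\rho\cong H^1(\Sigma,\partial\Sigma;\fg_\rho)=\ker d\mu_\rho .
\]
If $\xi$ is fixed by $A_1$, the cycle $[a_1,\xi]$ corresponds to the velocity of
the twist flow $B_1\mapsto B_1e^{s\xi}$; compare \cite{Go1}.

A \emph{twist field} of a positive loop $x$ is a vector field
$\Xi=[x,\psi(\rho(x))]$, where $\psi\colon G\to\fg$ is a polynomial map equivariant
under conjugation. It is polynomial, and tangent to the fibres of $\mu$. Finitely
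many $\psi$ suffice to span the centralizer $\fg^A$ at every regular $A$: take
gradients of characters. All of this makes sense for the complexification $G_\C$
as well.

Let $\tau=\tau_{a_1}$ be the Dehn twist $b_1\mapsto b_1a_1$, and put
$\tau_{\phi a_1}=\phi\tau\phi\inv$. Where $A_1$ is regular we can write
$A_1=ktk\inv$ with $t\in T$ depending smoothly on $A_1$. Then $s\in T$ acts by
$B_1\mapsto B_1ksk\inv$, and $\tau^n$ moves $\rho$ by the element $t^n$.
Differentiating, we get
\begin{equation}\label{eq:shear}
  d\tau^n(y)=(t^n)_*\bigl(y+n\,[a_1,\eta(y)]\bigr),\qquad
  \eta(y)=\Ad(k)\bigl(t\inv dt(y)\bigr).
\end{equation}
Almost every $t$ generates a dense subgroup of $T$. Hence \emph{a smooth function
invariant under $\tau_x$ is annihilated by the twist fields of $x$}.

Let $n\in G'$ represent a Coxeter element, and put $\ft'=\ft\cap\fg'$. We use the
following results of Kostant \cite{Ko}. The map $1-\Ad n$ is invertible on $\ft'$,
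the element $n$ is regular, and $\fg^n$ projects non-trivially to every root
space. It follows that each element of $nT$ is $T$-conjugate to $n$ modulo $Z$,
and that the spaces $\fg^{ns}$, $s\in T$, span the orthogonal complement of $\ft'$.

\begin{lemma}\label{lem:span}
  Let $z$ be a positive loop in $\Sigma_{[2,g]}$, and let $\omega$ range over the
  positive loops in the first handle. For $(A_1,B_1,\rho(z))$ in a dense Zariski
  open subset of $G^3$, the twist fields of the loops $\omega$ and $\omega z$ span
  all cycles in the subgroup $\langle a_1,b_1,z\rangle$. For every $g\geq1$, the
  twist fields span $H_\rho$ on a dense Zariski open subset of $X$.
\end{lemma}
\begin{proof}
  We must show that a cocycle $v$ annihilating these fields is a coboundary. Put
  $x=a_1$ and $y=b_1\inv$. The loops $x^ky$ are positive. Let $t$ generate a dense
  subgroup of $T$.

  Consider first the handle alone, at the point $\rho(x)=t$, $\rho(y)=n$, where
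  the space of cycles has minimal dimension. Since $v(x)\perp\ft$, we may subtract
  a coboundary to get $v(x)=0$. The loops $x^ky$ give $v(y)\perp\fg^{nt^k}$ for all
  $k$. So $v(y)\in\ft'=(1-\Ad n)\ft$, and $v$ is a coboundary. By semicontinuity of
  rank, the same holds for generic $(A_1,B_1)$.

  We may now assume that $v$ vanishes on the first handle. The loop $\omega z$
  gives $v(z)\perp\fg^{\rho(z\omega)}$ when $\rho(z\omega)$ is regular. It remains
  to find one point at which these centralizers span $\fg$. Take $\rho(x)=t$ and
  $\rho(yz)=n$, and choose $\rho(y)$ so that $nt\rho(y)\inv$ is a regular element of
  $T$. After conjugation by $\rho(y)$, the loops $\omega=x^ky$ give the spaces
  $\fg^{nt^k}$, and $\omega=x$ gives $\ft$. These span $\fg$. The last assertion
  follows by letting $z$ run through the $a_i$ and $b_i\inv$, $i\geq2$.
\end{proof}

\section{The representation space}\label{sec:rep}

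We write $X_h=G^{2h}$ when the genus varies. The map $\mu$ is a submersion at
$\rho$ exactly when $\rho$ fixes no non-zero vector of $\fg'$. We call such points
\emph{submersive}, and denote their sets by $X^\circ$ and $Y_c^\circ$. The map $\mu$
is a group valued moment map \cite{AMM}. We quote four facts.
\begin{enumerate}
\item[(F1)] Every element of $G'$ or of $G'_\C$ is a commutator \cite{Gt,Re}.
\item[(F2)] The fibres $Y_c$ are connected \cite{AMM}. So are the fibres of the
  moment map of a unitary representation of a compact connected group \cite{Kn}.
\item[(F3)] Let $\Phi$ be one of these moment maps, and let $\Phi(x_0)=c_0$. There
  are a unitary representation $V$ of a compact connected group $K$, with $V^K=0$
  and quadratic moment map $Q\colon V\to\fk$, and smooth coordinates $(p,p',v)$
  centred at $x_0$, with the following property. For $c$ near $c_0$, the equation
  $\Phi=c$ is equivalent to
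  \begin{equation}\label{eq:nf}
    p'=\kappa'(p,c),\qquad Q(v)=\kappa(p,c),
  \end{equation}
  where $\kappa,\kappa'$ are smooth and vanish for $c=c_0$. For $c=c_0$ the two
  systems have the same number of equations and generate the same ideal.
\item[(F4)] If a fibre of $\Phi$ contains a submersive point, then its submersive
  points form a dense connected subset.
\end{enumerate}
We call $Q$ the \emph{local model} at $x_0$. Fact (F3) restates the normal form
$\Phi[k,\nu,v]=k\,c_0\exp(\nu+Q(v))\,k\inv$ of \cite[Proposition~6.1]{BTW} and its
Hamiltonian prototype. Here $K$ is the identity component of the stabilizer of
$x_0$, and $p'$ consists of $\nu$ and the coordinates of $k$ transverse to the
centralizer of $c_0$. Fact (F4) follows from (F2) and the existence of a dense
connected stratum \cite[\S5]{SL}, which depends only on this normal form.

\subsection{The fibres}

\begin{lemma}\label{lem:cx}
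  For $g\geq2$, the map $\mu\colon X_\C\to G'_\C$ is flat with irreducible fibres.
  In each fibre the non-submersive points have codimension at least $2$ if
  $g\geq3$, and at least $4$ if $g\geq4$. In particular the fibres are normal local
  complete intersections for $g\geq3$.
\end{lemma}
\begin{proof}
  The first assertion is standard (compare \cite{LL}). We may take $G=G'$. By the
  formula of Frobenius, a fibre over $\mathbb F_q$ has
  $|G(\mathbb F_q)|^{2g-1}\sum_\chi\chi(c)\chi(1)^{1-2g}$ points. Liebeck and Shalev
  \cite{LS} prove that $\sum_{\chi\neq1}\chi(1)^{-2}\to0$ as $q\to\infty$. By the
  Lang--Weil estimates, all fibres in positive characteristic are irreducible of
  dimension $(2g-1)\dim G$. This condition is constructible, so it also holds over
  $\C$, and it implies flatness.

  For one handle the non-submersive points have codimension at least $2$. Indeed,
  if $A$ is regular, $B$ must centralize a non-zero element of the Cartan
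  subalgebra of $A$, and this has codimension at least $2$. The same holds with $A$
  and $B$ exchanged, and the pairs with neither entry regular have codimension $2$.
  Now every handle of a non-submersive point is non-submersive, and the projection
  of a fibre to $g-2$ handles is flat.
\end{proof}

\begin{lemma}\label{lem:meas}
  \begin{enumerate}
  \item[(a)] For $g\geq2$, the set $Y_c^\circ$ is connected and dense in $Y_c$. The
    quotient of the Haar measures on $X$ and $G'$ is a finite invariant measure
    $\nu_c$ on it.
  \item[(b)] For $g\geq2$, forgetting the first or last handle carries the measure
    class of $\nu_c$ to that of Haar measure on $X_{g-1}$.
  \item[(c)] For $g\geq1$ and almost every $c$, all $\Gamma$-invariant smooth
    functions on $Y_c$ are constant.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By (F1) any one handle may be prescribed. So $Y_c^\circ$ is non-empty, and (F4)
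  applies. The image of Haar measure under $\mu$ has density
  $\sum_\chi\chi(c)\chi(1)^{1-2g}$, summed over the irreducible characters of $G'$.
  This is bounded by $\sum\chi(1)^{-2}<\infty$, so Fatou's lemma bounds the mass of
  every $\nu_c$.

  The points of $Y_c$ whose last handle is non-submersive lie in a proper
  subvariety, and so form a null set. Elsewhere the forgetful map is a submersion.
  Its image has full measure, by (F1) and Sard's theorem. This gives (b).

  For almost every $c$, the fibre $Y_c$ is a connected manifold, and at almost all
  of its points the twist fields span and every $\rho(x)$, $x$ positive, generates
  a dense subgroup of a maximal torus. This gives (c), which is also a special case
  of the argument of \cite{PX}.
\end{proof}

\begin{proposition}\label{prop:codim}
  Let $g\geq4$. Let $\mathcal N\subset X_\C$ be the closed set of points which are
  non-submersive, or at which the twist fields do not span $\ker d\mu$. Then
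  $\mathcal N$ has codimension at least $2$ in every fibre of $\mu$.
\end{proposition}
\begin{proof}
  The functions $A\mapsto\langle\eta,\psi(A'A)\rangle$, with $\eta\in\fg_\C$,
  $A'\in G_\C$ and $\psi$ in our finite family, span a finite dimensional space
  $\mathcal P$. For $\rho$ in genus $2$, let $\mathcal P_\rho\subset\mathcal P$
  consist of the functions vanishing at $\rho(\omega)$ for all positive $\omega$.
  This subspace is invariant under the mapping class group. It has minimal
  dimension, and varies smoothly, on a Zariski open set. By Lemma~\ref{lem:span}
  it is locally constant along the fibre of $\mu$ near a generic real point. Along
  such a fibre $\rho(a_1)$ fills an open subset of $G$, because the second handle is
  submersive. Hence $\mathcal P_\rho=0$ generically.

  Let $U\subset X_{2,\C}$ be the dense open set of submersive points at which the
  twist fields span and $\mathcal P_\rho=0$. Suppose that the first two handles of
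  $\rho\in X_\C$ lie in $U$, and that a cocycle $v$ annihilates all twist fields. We
  may assume that $v$ vanishes on these handles. If $z$ is a positive loop in a
  later handle, the loops $\omega z$ show that
  $A\mapsto\langle v(z),\psi(\rho(z)A)\rangle$ belongs to $\mathcal P_\rho=0$. So
  $v(z)=0$, and $\rho\notin\mathcal N$. The same holds for any two adjacent handles,
  since a mapping class moves them to the front without changing their holonomy.

  Suppose now that $\mathcal N$ contains an irreducible divisor $D$ of a fibre
  $Y_{c,\C}$. The projection of $Y_{c,\C}$ to two adjacent handles is surjective and
  flat with irreducible fibres, and the image of $D$ misses $U$. So $D$ is a union
  of fibres of each such projection. Using (F1), we can change handle $2$
  arbitrarily while adjusting handle $1$. We can then change handle $1$ while
  adjusting handle $4$, and finally change handles $3,\dots,g$. Each move fixes two
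  adjacent handles, and together they join any two points of $Y_{c,\C}$. This is a
  contradiction.
\end{proof}

\begin{lemma}\label{lem:H1}
  For $g\geq2$ we have $H^1(Y_c;\R)=H^1(Z^{2g};\R)$. In particular this space has
  no non-zero $\Gamma$-invariant element.
\end{lemma}
\begin{proof}
  We may take $G=G'$, and must show that $H^1(Y_c)=0$. We use a consequence of the
  Leray spectral sequence. If a compact space maps onto $X_h$ with connected
  fibres, then a class of degree one which vanishes on all fibres is zero.

  For $\theta$ in a closed alcove of $\ft$, put
  $t_\theta=\exp((1-\Ad n)\inv\theta)$, so that $[t_\theta,n]=e^\theta$. Let $W$ be
  the space of triples $(w,k,\theta)$ with $w\in X_1$, $k\in G$ and
  $\mu(w)ke^\theta k\inv=c$. Define $j\colon W\to Y_c$ by
  \[
    j(w,k,\theta)=(w,\ kt_\theta k\inv,\ knk\inv,\ 1,\dots,1).
  \]
  The fibres of $W\to X_1$ are cosets $k\,Z_G(e^\theta)$. They are connected, and
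  their first cohomology injects into that of $kT$. On $kT$ the map $j$ factors
  through a map
  \[
    T\to Y_c,\qquad s\mapsto(w,\ ktk\inv,\ knsk\inv,\ 1,\dots,1).
  \]
  The allowed parameters $(w,t)$ form a path connected set, by (F1) and (F2). For
  $t=1$ the map factors through the simply connected group $G$. Hence $j^*=0$ on
  $H^1$. By (F2) in genus $g-1$, the inclusion of each fibre of the map
  $Y_c\to X_{g-1}$ forgetting the first handle factors through $j$ up to homotopy.
  So every class vanishes on these fibres, and is zero.
\end{proof}

\subsection{Local models}

Call a quadratic moment map $Q\colon V\to\fk$ \emph{admissible} if its complex zero
fibre is a normal complete intersection of codimension $\dim\fk$, and its real zero
fibre contains a submersive point.

\begin{lemma}\label{lem:adm}
  For $g\geq3$, all local models of $\mu$ are admissible. If $Q$ is admissible, then
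  its complex fibres are reduced and irreducible, each real fibre contains a
  submersive point, and all local models of $Q$ are admissible.
\end{lemma}
\begin{proof}
  By (F3), a fibre is formally isomorphic to the product of an affine space and the
  zero fibre of the local model. Normality and codimension pass to the vertex of
  that cone, and hence to all of it. If submersive points are dense in the real
  fibre, the real cone contains one. So Lemmas~\ref{lem:cx} and~\ref{lem:meas} give
  the first assertion.

  Let $Q$ be admissible. Flatness with normal fibres is an open condition which
  holds at $0$, so by homogeneity it holds everywhere. The ring of each fibre is a
  domain, since its associated graded ring is that of the zero fibre. The image of
  the submersive points contains a neighbourhood of $0$, and by scaling it is all
  of $\fk$. Now (F4) and the previous paragraph apply to $Q$.
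\end{proof}

\section{Functions on the representation space}\label{sec:fun}

We quote three theorems on smooth functions.
\begin{enumerate}
\item[(S1)] On a real algebraic manifold, the smooth solutions of a linear system
  with polynomial coefficients are the smooth combinations of its polynomial
  solutions. That is, the smooth functions are flat over the polynomials
  \cite[Ch.~VI]{Ma}.
\item[(S2)] A smooth function lies in the ideal generated by finitely many
  analytic functions if its Taylor series does so at every point \cite[Ch.~VI]{Ma}.
\item[(S3)] Let $\varsigma\colon\tilde N\to N$ be an analytic map of compact
  manifolds which is a submersion on a dense set. Then $\varsigma^*C^\infty(N)$ is
  closed. It consists of the smooth functions whose Taylor series along each fibre
  are the pull-backs of one formal series at the image point \cite{Gl,BM}.
\end{enumerate}

\subsection{Smooth functions on the fibres}

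\begin{lemma}\label{lem:flat}
  For $g\geq3$, the module $C^\infty(Y_c)$ is flat over the ring of polynomial
  functions on $Y_{c,\C}$.
\end{lemma}
\begin{proof}
  Let $w\in C^\infty(X)$ vanish on $Y_c$. In the coordinates (F3), $Y_c$ is the cone
  $p'=Q(v)=0$, so each homogeneous term of the Taylor series of $w$ vanishes on it.
  By admissibility these terms lie in the ideal $(p',Q)$. By (S2), $w$ lies in the
  ideal generated by the equations $\mu=c$. So $C^\infty(Y_c)$ is obtained from
  $C^\infty(X)$ by base change, and (S1) applies.
\end{proof}

The next result says that functions can be extended off the fibres in a way that
is smooth in $c$, even at critical values.

\begin{proposition}\label{prop:ext}
  For $g\geq3$ there is a continuous linear map
  $E\colon C^\infty(X)\to C^\infty(G'\times X)$ such that, writing
  $E_cw=(Ew)(c,\cdot)$,
  \begin{enumerate}
  \item[(i)] $E_cw=w$ on $Y_c$, and
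  \item[(ii)] $E_cw=0$ whenever $w$ vanishes on $Y_c$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Say that a map $\Phi$ \emph{admits extension at $x_0$} if, for every neighbourhood
  $U$ of $x_0$, there is a continuous linear map from $C^\infty(U)$ to the smooth
  functions on some neighbourhood of $(\Phi(x_0),x_0)$, satisfying (i) and (ii) for
  the fibres of $\Phi|_U$. Such operators can be patched by a partition of unity,
  using the zero operator away from the graph of $\Phi$. If the local model $Q$
  admits extension at $0$, with operator $E^Q$, then $\Phi$ admits extension at
  $x_0$: by \eqref{eq:nf} we may take
  \[
    E_cw(p,p',v)=E^Q_{\kappa(p,c)}\bigl(w(p,\kappa'(p,c),\cdot)\bigr)(v).
  \]
  So it suffices to prove that an admissible $Q$ with $V^K=0$ admits extension at
  $0$. We use induction on $\dim V$; the case $V=0$ is trivial. The local models at
  points $v\neq0$ are admissible and have smaller dimension, so $Q$ admits extension
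  at these points.

  Let $\mathcal A\subset\fk\times V$ be the shell $1/16\leq|c|^2+|v|^4\leq16$. Choose
  a closed ball $B\subset V$ whose interior contains, for every $(c,v)\in\mathcal A$,
  both $v$ and a submersive point of $Q\inv(c)$. Patching gives an operator
  $E^*\colon C^\infty(B)\to C^\infty(\mathcal A)$ with (i) and (ii).

  The components of $Q$ form a regular sequence, so $\R[V]=\R[Q]\otimes\mathcal H$
  for a graded subspace $\mathcal H$. For a polynomial $w=\sum q_i(Q)h_i$ put
  $w^\flat(c,v)=\sum q_i(c)h_i(v)$. By Lemma~\ref{lem:adm}, an element of
  $\mathcal H$ which vanishes on $Q\inv(c)$ near a submersive point is zero. Hence
  the elements of $\mathcal H$ of degree at most $d$ can be recovered from their
  values at finitely many local sections of $Q$. With a partition of unity in $c$,
  this gives a smooth family of linear projections
  $P^d_c\colon C^\infty(B)\to\mathcal H_{\leq d}$ such that $P_c^dw$ depends only on
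  the restriction of $w$ to $Q\inv(c)$. Put
  \[
    E^d_cw=P^d_cw+E^*_c(w-P^d_cw).
  \]
  This satisfies (i) and (ii), and $E^dw=w^\flat$ for polynomials of degree at most
  $d$. Moreover $\|E^dw\|_{C^k}\leq C(d,k)\|w\|_{C^{k'}}$, where $k'$ depends only on
  $k$.

  Choose integers $d_j\to\infty$ so slowly that $C(d_j,k)\leq2^j$ for $k\leq d_j$ and
  large $j$. Let $\delta_j(c,v)=(4^jc,2^jv)$. Choose $\chi$ supported in the interior
  of $\mathcal A$ with $\sum_j\chi\circ\delta_j=1$ away from the origin. Writing
  $w_j(v)=w(2^{-j}v)$, define
  \[
    Ew=\sum_{j\geq j_0}(\chi\cdot E^{d_j}w_j)\circ\delta_j,\qquad Ew(0,0)=w(0),
  \]
  where $j_0$ is so large that $2^{-j_0}B\subset U$. Fix $k$, take
  $N>\max(k',2k+1)$, and let $w^N$ be the Taylor polynomial of $w$ of degree $N$. For
  large $j$, the $j$-th term differs from $(\chi\circ\delta_j)(w^N)^\flat$ by a
  function of $C^k$ norm at most $C\,2^{j(2k+1-N)}\|w\|_{C^{N+1}}$. These bounds are
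  summable. So $Ew$ is smooth near the origin and depends continuously on $w$.
  Properties (i) and (ii) hold term by term, and at the origin by continuity.
\end{proof}

\subsection{Division}

Write points of $X$ as $(A,B,x')$, with $x'\in X_{g-1}$. Let $\tilde X\to X$ be the
pull-back of the map $G/T\times T\to G$, $(kT,t)\mapsto A=ktk\inv$. On $\tilde X$ the
torus acts by $B\mapsto Bksk\inv$. A function $w$ on $X$ thus decomposes on
$\tilde X$ as $\sum_\lambda w_\lambda$ over the characters of $T$, and
$\tau w_\lambda=t^\lambda w_\lambda$. We call $w$ \emph{non-resonant} if each
$w_\lambda$ vanishes wherever $t^\lambda=1$. In particular $w_0=0$.

\begin{proposition}\label{prop:div}
  Let $w\in C^\infty(X)$ be non-resonant. Then $w=(1-\tau)f$ for a bounded function
  $f$ which is smooth where $A$ is regular, and such that $\Xi f$ extends smoothly
  to $X$ for every twist field $\Xi$ of $a_1$.
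\end{proposition}
\begin{proof}
  The $C^k$ norms of $w_\lambda$ decay faster than any power of $|\lambda|$. Taylor's
  formula in one coordinate of $T$ gives
  $\|w_\lambda/(1-t^\lambda)\|_{C^k}\leq C_k|\lambda|^k\|w_\lambda\|_{C^{k+1}}$. Hence
  \[
    f=\sum_{\lambda\neq0}\frac{w_\lambda}{1-t^\lambda},\qquad
    F=\Xi f=\sum_{\lambda\neq0}\frac{\lambda(\psi(t))}{1-t^\lambda}\,w_\lambda
  \]
  are smooth on $\tilde X$ and depend continuously on $w$. They are invariant under
  the Weyl group, so they descend where $A$ is regular. We must show that $F$
  descends everywhere.

  The Peter--Weyl projections in the variable $B$ preserve non-resonance. By the
  closedness in (S3), we may therefore regard $w$ as a function of $(A,x')$ with
  values in a finite dimensional representation $V$, on which $\tau$ acts by $A$. We
  check the formal criterion of (S3) at a point $A_0\in T$, with centralizer
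  $\fl\subset\fg$. Nearby elements have the form $A=kA_0e^ak\inv$, with $a\in\fl$
  small and $k$ in a transversal to the centralizer. After applying $k\inv$ to $w$,
  we may treat $k$ as a parameter, like $x'$.

  On the eigenspaces of $A_0$ with eigenvalue different from $1$, the function
  $F=\psi(A)(1-A)\inv w$ is smooth. So assume that $A_0$ acts trivially on $V$. Then
  $1-A=a\,\Theta(a)$ for an invertible power series $\Theta$. Absorbing $\Theta\inv$
  into $w$, we have
  \[
    F=Lw,\qquad L=\sum_{\lambda\neq0}\frac{\lambda(\psi)}{\lambda(a)}P_\lambda(a),
    \qquad P_0(a)w=0.
  \]
  Here $\psi=\psi(A_0e^a)$, and the $P_\lambda(a)$ are the weight projections for the
  Cartan subalgebra containing the regular element $a$. The operator $P_0$ is a
  rational function of $a$. By (S1), $w=\sum h_iw_i$, where the $h_i$ are smooth and
  the $w_i(a)$ are polynomials with $P_0w_i=0$.

  Multiply together the non-zero weights of $V$ which are not proportional to a root
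  of $\fl$, taking one real linear form from each proportionality class. Each
  reflection preserves this product up to sign, and the sign is $+$ because no root
  divides it. So it extends to a homogeneous invariant polynomial $q$ on $\fl$.

  We claim that $qLw_i$ is holomorphic on $\fl_\C$. This is clear at regular
  semisimple points. Near a generic point of the discriminant, we may conjugate $a$
  into $\mathfrak{sl}_2\oplus\ker\beta$ for a root $\beta$, with generic second
  component. On the part of $V$ where $\ker\beta$ acts non-trivially, $a$ is
  invertible and $L=\psi a\inv$. By equivariance, the $\mathfrak{sl}_2$-component of
  $\psi$ is $r(a)$ times that of $a$, with $r$ holomorphic. So on the part where
  $\ker\beta$ acts trivially, $Lw_i=r(1-P_0)w_i=rw_i$. Thus $qLw_i$ is holomorphic
  outside codimension $2$, and the claim follows.

  Consequently $qF$ is smooth in $a$ and the parameters. It vanishes where $q=0$,
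  because $F$ is bounded. Every irreducible factor of $q$ has a real zero at which
  $dq\neq0$. So every homogeneous term of the Taylor series of $qF$ at $a=0$ is
  divisible by $q$. The quotient is the formal series required by (S3).
\end{proof}

\section{Cohomology computation}\label{sec:comp}

From now on $g\geq4$, the space $Y$ is either $X$ or one of the $Y_c$, and
$u\colon\Gamma\to C^\infty(Y)$ is a cocycle, which we may take to be real.

\subsection{The coboundary equation for one twist}

\begin{proposition}\label{prop:one}
  For each positive loop $x$ there is a bounded function $f_x$ on $Y$, smooth where
  $\rho(x)$ is regular, such that $u(\tau_x)=(1-\tau_x)f_x$ and
  $\Xi f_x\in C^\infty(Y)$ for all twist fields $\Xi$ of $x$.
\end{proposition}
\begin{proof}
  If $f_x$ is a solution for $x$, then $\phi f_x+u(\phi)$ is a solution for $\phi x$.
  So let $x=a_1$. The mapping class group $\Lambda$ of $\Sigma$ cut along $a_1$ is
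  perfect. It fixes $a_1$, and $\tau$ is a central element of it.

  Fix $A=ktk\inv$ and a fibre $Y_c\subset Y$. The group $\Lambda$ acts on
  $\{\rho\in Y_c:\rho(a_1)=A\}$. It commutes with the action of $T$; this is clear
  when $t$ generates a dense subgroup, and follows for all $t$ by continuity. Both
  groups preserve the quotient of Haar measures on this set. That measure is finite
  and has full support, by Lemma~\ref{lem:meas}(a) and its proof for the other
  handles. If $t^\lambda=1$, then $\tau$ acts trivially on the part of $L^2$ of weight
  $\lambda$. Lemma~\ref{lem:central} now shows that $u(\tau)_\lambda=0$ on this set.

  If $Y=X$, this says that $u(\tau)$ is non-resonant, and Proposition~\ref{prop:div}
  applies. If $Y=Y_c$, extend $u(\tau)$ to a smooth function $\tilde u$ on $X$. Using
  Proposition~\ref{prop:ext} in genus $g-1$, put
  \[
    w(A,B,x')=E_{[A,B]\inv c}\bigl(\tilde u(A,B,\cdot)\bigr)(x').
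  \]
  By (i), this is another smooth extension of $u(\tau)$. Since $[A,B]$ is constant on
  the orbits of $T$, the construction commutes with taking weight components. By
  (ii), $w$ is non-resonant. Apply Proposition~\ref{prop:div} to $w$ and restrict to
  $Y_c$.
\end{proof}

For $\rho(x)$ regular and $\xi\in\fg^{\rho(x)}$, put
\[
  \ell_\rho(x,\xi)=df_x([x,\xi]).
\]
Two solutions differ by a $\tau_x$-invariant function, so $\ell$ does not depend on
the choice of $f_x$. Therefore
\begin{equation}\label{eq:nat}
  \ell_\rho(\phi x,\xi)=\ell_{\rho\phi}(x,\xi)+du(\phi)_\rho([\phi x,\xi]).
\end{equation}

\subsection{Relations}

Extend $\ell_\rho$ linearly to formal sums $r=\sum(x_i,\xi_i)$. We call $r$ a
\emph{relation} if $\sum[x_i,\xi_i]=0$. For relations the last term of
\eqref{eq:nat} cancels, so $\ell_\rho(\phi r)=\ell_{\rho\phi}(r)$.

\begin{proposition}\label{prop:rel}
  Let $Y_c\subset Y$. For $\nu_c$-almost every $\rho$, the map $\ell_\rho$ vanishes on
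  all relations.
\end{proposition}
\begin{proof}
  We first treat relations in $S=\Sigma_{[2,g]}$. Fix the holonomy $w\in X_1$ of the
  first handle, outside a null set. The other handles range over a fibre $Y'$ in
  genus $g-1$. It is a compact manifold to which Lemma~\ref{lem:meas}(c) applies, and
  all statements below hold almost everywhere on it. Write $\Gamma_S=\Gamma_{[2,g]}$,
  and let $x_1,x_2,\dots$ be a chain basis of $S$.

  \emph{Step 1: a value for each loop.} Choose a complement $C^0$ to the cycles among
  the chains of the first handle. Since $w$ is submersive, the boundary map takes
  $C^0$ isomorphically onto $\fg'$, and $C_\rho=H_\rho\oplus C^0$. Let $\{x,\xi\}$ be
  the component of $[x,\xi]$ in $H_\rho$. Let $x$ be a positive loop in $S$. By
  Lemma~\ref{lem:span}, $\{x,\xi\}$ is represented by a formal sum involving only the
  loops $\omega$ and $\omega x$, with $\omega$ in the first handle. Choose this sum by
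  a rule which is linear in $\xi$, depends measurably on $\rho(x)$, and is the same for
  all $x$. Define $v_\rho(x)\in\fg$ by letting $\langle v_\rho(x),\xi\rangle$ be the
  value of $\ell_\rho$ on the sum. By \eqref{eq:nat}, for $\phi\in\Gamma_S$,
  \begin{equation}\label{eq:natv}
    \langle v_\rho(\phi x),\xi\rangle
    =\langle v_{\rho\phi}(x),\xi\rangle+du(\phi)_\rho(\{\phi x,\xi\}).
  \end{equation}

  \emph{Step 2: linked pairs.} We have $\{x,\xi\}+\{y,x\inv\xi\}=\{xy,\xi\}$. So for a
  linked pair, the components of $v(x)+xv(y)-v(xy)$ are values of $\ell$ on relations.
  For $(x,y)=(a_2,b_2\inv)$, these relations lie in the first two handles, and their
  coefficients depend only on those handles. Their values are thus smooth in the
  remaining handles and invariant under $\Gamma_{[3,g]}$. By Lemma~\ref{lem:meas}(c),
  \[
    v(x)+xv(y)-v(xy)=e(\rho(x),\rho(y))
  \]
  for a measurable function $e\colon G^2\to\fg$. By \eqref{eq:natv}, this holds with
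  the same $e$ for every linked pair in $S$.

  The pairs $(x_1,x_2)$, $(x_1x_2,x_3)$, $(x_1,x_2x_3)$ and $(x_2,x_3)$ are linked, so
  $e$ satisfies \eqref{eq:2coc} at $(\rho(x_1),\rho(x_2),\rho(x_3))$. Up to a mapping
  class, $x_1,x_2,x_3$ are part of a basis of the first two handles of $S$. Since $S$
  has at least three handles, Lemma~\ref{lem:meas}(b) shows that the distribution of
  this triple is equivalent to Haar measure. Theorem~\ref{thm:moore} therefore
  provides a function $b$. Replace $v_\rho(x)$ by $v_\rho(x)-b(\rho(x))$. Then
  \eqref{eq:natv} still holds, and $v_\rho$ satisfies the hypothesis of
  Lemma~\ref{lem:loops}. Let $v_\rho^0$ and $\varepsilon_\rho\in\fz$ be as in that lemma.

  \emph{Step 3: comparison with $\ell$.} Evaluating $v^0_\rho$ on cycles in $S$ defines
  a measurable $1$-form $\beta$ on $Y'$. By Lemma~\ref{lem:loops}(b) and
  \eqref{eq:natv}, we have $(1-\tau_{x_1})\beta=du(\tau_{x_1})$. So
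  $\beta'=\beta-df_{x_1}$ is invariant under $\tau_{x_1}$, and \eqref{eq:shear} gives
  \[
    \beta'(y)=\beta'\bigl((t^n)_*y\bigr)+n\,\beta'([x_1,\eta(y)]).
  \]
  The vectors $(t^n)_*y$ are bounded. By Poincar\'e recurrence, the norm of $\beta'$ is
  bounded along a subsequence of the orbit. Hence $\beta'([x_1,\eta(y)])=0$. The map
  $\rho\mapsto\rho(x_1)$ is a submersion almost everywhere on $Y'$, so $\eta(y)$ takes
  all values in $\fg^{\rho(x_1)}$. Using \eqref{eq:nat} and \eqref{eq:natv}, we obtain
  \begin{equation}\label{eq:vl}
    \langle v_\rho(x),\xi\rangle=\ell_\rho(x,\xi)
    \qquad\text{for all positive $x$ in $S$ and all }\xi\in\fg^{\rho(x)}.
  \end{equation}
  In particular, for $\xi\in\fz$,
  \[
    \langle\varepsilon,\xi\rangle=\ell(x_1,\xi)+\ell(x_3,\xi)-\ell(x_1x_3,\xi).
  \]
  This function is smooth on $Y'$. It is $\Gamma_S$-invariant by
  Lemma~\ref{lem:loops}(a), and hence constant. Each term on the right is the
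  derivative of a bounded function along a measure preserving flow, so it has mean
  zero. Thus $\varepsilon=0$. By Lemma~\ref{lem:loops}(c), $v_\rho$ is the restriction
  of a cocycle, and \eqref{eq:vl} shows that $\ell_\rho$ vanishes on relations in $S$.

  \emph{Step 4: the whole surface.} For a proper interval $I\subset[1,g]$, let
  $H_I\subset H_\rho$ be the space of cycles in $\Sigma_I$. Let
  $D_I\subset H_\rho\oplus\R$ be the span of the vectors $([x,\xi],\ell(x,\xi))$ with
  $x$ in $\Sigma_I$. A mapping class carries $\Sigma_I$ into $S$. So by the above and
  Lemma~\ref{lem:span}, $D_I$ is the graph of a linear form on $H_I$.

  Almost everywhere, the chains of each handle have boundary $\fg'$. It follows that
  $H_{I\cup J}=H_I+H_J$ and $H_{I\cap J}=H_I\cap H_J$ whenever $I$ and $J$ meet. Hence
  \[
    D=D_{[1,g-1]}+D_{[2,g]}=D_{[1,g-1]}+D_{[g-1,g]}=D_{[1,2]}+D_{[2,g]}
  \]
  is the graph of a linear form on $H_\rho$. Formula \eqref{eq:nat} says that $\Gamma$
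  acts on the bundle $H\oplus\R$ and permutes the vectors $([x,\xi],\ell(x,\xi))$. The
  three descriptions of $D$ show that it is invariant under $\Gamma_{[2,g-1]}$,
  $\Gamma_{[1,g-2]}$ and $\Gamma_{[3,g]}$, respectively. These groups generate $\Gamma$,
  because $g\geq4$. So $D$ contains the vectors of all positive loops.
\end{proof}

\subsection{The differential of the primitive}

\begin{proposition}\label{prop:alpha}
  There is a smooth $1$-form $\alpha$ on $X$ such that $\alpha(\Xi)=\Xi f_x$ on $Y$ for
  every twist field $\Xi$ of every positive loop $x$. On $Y_c^\circ$, for each
  $Y_c\subset Y$, it is closed and satisfies $(1-\phi)\alpha=du(\phi)$.
\end{proposition}
\begin{proof}
  Let $\cO$ be the ring of polynomial functions on $Y_\C$. By Lemma~\ref{lem:cx} it is a
  Cohen--Macaulay domain. Using invariant frames on $X$ and $G'$, define the module
  $\Omega$ of forms along the fibres by
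  \begin{equation}\label{eq:Om}
    0\to\cO^{\dim G'}\xrightarrow{\ \mu^*\ }\cO^{\dim X}\to\Omega\to0.
  \end{equation}
  It has projective dimension at most $1$, and is locally free outside codimension $4$.
  By the Auslander--Buchsbaum formula, it is torsion free and its sections extend across
  subsets of codimension $2$.

  Choose twist fields $\Xi_1,\dots,\Xi_N$ generating the $\cO$-module of all twist
  fields. Evaluation on them is a map $\Omega\to\cO^N$. By Proposition~\ref{prop:codim}
  it is locally split injective outside codimension $2$. It is therefore injective, and
  its cokernel is torsion free. Embedding the cokernel in a free module, we get an exact
  sequence
  \begin{equation}\label{eq:ex}
    0\to\Omega\to\cO^N\to\cO^{N'},
  \end{equation}
  in which each row of the last map is a linear relation between the $\Xi_i$. By (S1) or
  Lemma~\ref{lem:flat}, the sequence stays exact after tensoring with $C^\infty(Y)$.

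  The smooth functions $\Xi f_x$ satisfy every polynomial relation between twist fields.
  This holds almost everywhere on each fibre by Proposition~\ref{prop:rel}, and hence
  everywhere. Exactness now yields $\alpha$. By \eqref{eq:nat}, the forms
  $(1-\phi)\alpha$ and $du(\phi)$ agree on twist fields, and these span on a dense subset
  of $Y_c^\circ$.

  Consider the dense open subset of $Y_c$ where $A_1$ is regular and the last $g-1$
  handles are submersive. There $\alpha-df_{a_1}$ is $\tau$-invariant and annihilates the
  vectors $[a_1,\xi]$. By \eqref{eq:shear} and density, it is invariant under the action
  of $T$. Cartan's formula shows that these vectors lie in the kernel of $d\alpha$. The
  same holds for all positive loops, so $d\alpha=0$ on $Y_c^\circ$.
\end{proof}

\subsection{Smooth coefficients}

\begin{theorem}\label{thm:Y}
  The group $H^1(\Gamma,C^\infty(Y_c))$ vanishes for every $c\in G'$.
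\end{theorem}
\begin{proof}
  In the coordinates (F3) at any point of $Y_c$, both $Y_c$ and $Y_c^\circ$ are invariant
  under dilations. The function $F(y)=\int_0^1\alpha_{sy}(y)\,ds$ is smooth on the
  coordinate ball. Apply the homotopy formula on $Y_c^\circ$ to the dilations with
  $s\geq s_0$, and let $s_0\to0$. This gives $dF=\alpha$ on $Y_c^\circ$. Integration along
  rays also shows that a smooth function on $Y_c$ whose differential vanishes on
  $Y_c^\circ$ is locally constant.

  The local primitives of $\alpha$ therefore define a class in $H^1(Y_c;\R)$. It is
  invariant, since $(1-\phi)\alpha=du(\phi)$, and so it is zero by Lemma~\ref{lem:H1}. Thus
  $\alpha=df$ on $Y_c^\circ$ for some $f\in C^\infty(Y_c)$. Each function
  $u(\phi)-(1-\phi)f$ is then constant. These constants form a homomorphism $\Gamma\to\R$,
  which is trivial.
\end{proof}

For $X$ we must also control the dependence on $c$.

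\begin{theorem}\label{thm:X}
  The group $H^1(\Gamma,C^\infty(X))$ vanishes.
\end{theorem}
\begin{proof}
  By the previous proof, $u$ has on each $Y_c$ a primitive with differential $\alpha$.
  Normalize these primitives to vanish along a local section of $\mu|_{X^\circ}$. They are
  then given by integrating $\alpha$ along paths in the connected fibres $Y_c^\circ$. Such
  paths deform to nearby fibres, so the result is smooth at submersive points. A partition
  of unity on $G'$ now gives $f\in C^\infty(X^\circ)$ with $u(\phi)=(1-\phi)f$. We show that
  $f$ extends smoothly to $X$.

  Let $\mathcal S$ be the space of all $F\in C^\infty(X^\circ)$ such that every $(1-\phi)F$
  extends smoothly to $X$. Given $F\in\mathcal S$, let $\alpha_F$ be the form of
  Proposition~\ref{prop:alpha} for the cocycle $\phi\mapsto(1-\phi)F$. As $F$ solves the
  equation for each twist, $dF$ and $\alpha_F$ agree on twist fields, and hence along the
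  fibres. This has two consequences.

  First, $F$ is bounded. By semialgebraic triviality \cite[\S9.3]{BCR}, there is a single
  semialgebraic family of paths joining any two points of $Y_c^\circ$ inside $Y_c^\circ$, for
  all $c$. The paths of such a family in a compact set have bounded length, since each
  coordinate has a bounded number of intervals of monotonicity. Moreover $F$ is bounded on
  finitely many compact pieces of local sections, which together meet every fibre.

  Second, for an invariant coframe $\vartheta_j$ of $G'$, we have on $X^\circ$
  \begin{equation}\label{eq:dF}
    dF=\alpha_F+\sum_jF_j\,\mu^*\vartheta_j ,
  \end{equation}
  and we claim that $F_j\in\mathcal S$. Indeed, the form
  \[
    \sum_j\bigl((1-\phi)F_j\bigr)\mu^*\vartheta_j=d(1-\phi)F-(1-\phi)\alpha_F
  \]
  extends smoothly to $X$ and annihilates all twist fields. Tensoring \eqref{eq:Om} and
  \eqref{eq:ex} with $C^\infty(X)$, we see that it is a smooth combination of the
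  $\mu^*\vartheta_j$. These are independent on $X^\circ$, so the claim follows.

  By induction from \eqref{eq:dF}, every derivative of $f$ is a combination of elements of
  $\mathcal S$ with coefficients in $C^\infty(X)$. So all derivatives of $f$ are bounded. The
  complement of $X^\circ$ is an algebraic set of codimension at least $2$, and therefore $f$
  extends smoothly.
\end{proof}

It remains to remove the assumption $G=Z\times G'$ and to pass to the quotient.

\begin{theorem}\label{thm:main}
  Let $g\geq4$, let $G$ be any compact connected Lie group, and let $c\in G'$. Then the first
  cohomology of $\Gamma$ vanishes with coefficients in $C^\infty(X)$, in $C^\infty(Y_c)$, and
  in $C^\infty(M)$ for each of the spaces \eqref{eq:M}. For $M=Y_1/G$ the same holds for the
  mapping class group of the closed surface.
\end{theorem}
\begin{proof}
  Choose a finite covering $\hat G\to G$, with kernel $\Delta$, such that $\hat G$ is the
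  product of a torus and a simply connected group. Then $\hat G^{2g}\to X$ is a covering with
  deck group $\Hom(\pi,\Delta)$, which $\Gamma$ normalizes. The preimage of $Y_c$ is a finite
  union of fibres for $\hat G$. Averaging over the deck group exhibits $C^\infty(X)$ and
  $C^\infty(Y_c)$ as direct summands of modules to which Theorems~\ref{thm:X} and~\ref{thm:Y}
  apply. Averaging over conjugation makes $C^\infty(M)$ a direct summand in turn. Finally, the
  action on $C^\infty(Y_1/G)$ factors through the mapping class group of the closed surface,
  which is a quotient of $\Gamma$.
\end{proof}

\end{document}
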